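\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

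\begin{document}

\title[Microlocal compactness forms under optimal regularity]{Microlocal compactness forms with compound symbols:\\ existence under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rindler's microlocal compactness forms (MCFs) describe oscillations and concentrations in $L^p$-bounded sequences by testing with products $h(x,z)\otimes\Psi(\xi)$ of a continuous function of position and value and a multiplier of class $C^{\lfloor d/2\rfloor+1}$. We extend the existence theorem to symbols $K(x,z,\xi)$ without product structure and determine the regularity this requires, for all $d\ge2$ and $1<p<\infty$. Symbols that are continuous in $(x,z)$ and of class $C^s$ in $\xi$ are admissible if and only if
\[
s>\max\Bigl\{\frac{d-1}{p},\ \frac{d-1}{2},\ \frac d2-\frac dp\Bigr\}.
\]
For product symbols and $p\ne2$ the condition is $s>d\,|1/p-1/2|$. We also find the best constant in the basic estimate up to a bounded factor; it contains a logarithm exactly when $p=2d$. As a consequence, every MCF is a family of distributions on the sphere integrated against the generalized Young measure, and we obtain the exact order of H-distributions. The proofs rest on a sharp bound for the maximal operator over all homogeneous multipliers of a given smoothness.

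\smallskip
\noindent\textsc{MSC (2020):} 35A27 (primary); 28B05, 42B15, 42B25.

\noindent\textsc{Keywords:} Microlocal compactness form, compound symbol, Young measure, H-distribution, maximal multiplier operator.
\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $L^p$ can fail to be strongly compact by oscillating or by concentrating, and each of the classical tools sees only part of these effects. Generalized Young measures~\cite{DM,AB} record where they occur and which values are involved, but not their direction. The H-measures of Tartar~\cite{Tar} and G\'erard~\cite{Ger} record the direction, but only through quadratic quantities in $L^2$. The H-distributions of Antoni\'c and Mitrovi\'c~\cite{AM} carry the latter idea over to pairs of sequences in $L^p$ and $L^{p'}$.

Rindler~\cite{Rin} joined the two points of view. His main theorem \cite[Theorem~3.3]{Rin} states that a bounded sequence $(u_j)\subset L^p(\Omega;\C^N)$, where $\Omega\subset\R^d$ and $1<p<\infty$, has a subsequence along which
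\begin{equation}\label{eq:rindler}
\lim_{R\to\infty}\lim_{j\to\infty}\int_\Omega h(\cdot,u_j)\cdot\overline{T_{(1-\eta_R)\Psi}[u_j]}\dd x
\end{equation}
exists for all continuous $h$ that have $(p-1)$-growth and a recession function, and for all $0$-homogeneous multipliers $\Psi$ of class $C^{\lfloor d/2\rfloor+1}$. Here $1-\eta_R$ removes the frequencies below $R$. The limit is represented by parametrized sesquilinear forms in $h$ and $\Psi$, which make up the \textbf{microlocal compactness form} (MCF) of the sequence.

The theorem concerns only the products $\Psi^*(\xi)h(x,z)$. To test with a direction that depends freely on the value $z$, one needs \textbf{compound symbols} $K(x,z,\xi)$. Section~3.3 of~\cite{Rin} asks whether MCFs can be defined on such symbols and how much smoothness is minimally necessary. Partial answers are given there by means of projective tensor products and of the Schwartz kernel theorem, the latter at the price of regularity in $x$. A similar gap exists for H-distributions. They have order zero in $x$ and finite order in $\xi$~\cite{AEM}, but only an upper bound for the second order was available; see the appendix of~\cite{AMP}.

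The aim of this work is to answer these questions for every $d\ge2$ and every $p\in(1,\infty)$. The answer involves the exponents
\[
\alpha_p:=d\,\Bigl|\frac1p-\frac12\Bigr|,\qquad
\beta_p:=\max\Bigl\{\frac{d-1}{p},\ \frac{d-1}{2},\ \frac d2-\frac dp\Bigr\},
\]
and, for $\lambda\ge2$, the function
\begin{equation}\label{eq:Gamma}
\Gamma_p(\lambda):=\begin{cases}
\lambda^{(d-1)/p}&\text{if }1<p\le2,\\
\lambda^{(d-1)/2}&\text{if }2\le p<2d,\\
\lambda^{(d-1)/2}(\log\lambda)^{1/2-1/p}&\text{if }p=2d,\\
\lambda^{d/2-d/p}&\text{if }p>2d.
\end{cases}
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:sharp} show the following:
\begin{itemize}
\item The MCF exists on all compound symbols that are continuous in $(x,z)$ and of class $C^s$ in $\xi$, provided that $s>\beta_p$. For $s=\beta_p$ it can be unbounded, already for scalar sequences. In particular, an MCF need not be a measure in $(x,z,\xi)$, not even if $p=2$.
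\item On symbols that vary at the angular scale $1/\lambda$, the best constant in the basic estimate is comparable to $\Gamma_p(\lambda)$.
\item Every MCF is the integral, against the generalized Young measure, of a $p$-integrable family of distributions on the sphere.
\item In~\eqref{eq:rindler} it suffices that $\Psi\in C^s$ for some $s>\alpha_p$, and for $p\ne2$ the value $s=\alpha_p$ is not allowed. The same threshold is the exact order of H-distributions.
\end{itemize}

The main idea is that the function $x\mapsto K(x,u_j(x),\cdot)$ can imitate an arbitrary measurable choice of multipliers. The existence problem is thereby equivalent to the $L^p$-boundedness of $u\mapsto\sup_\psi|T_\psi u|$, with $\psi$ ranging over a ball in $C^s(\Sp)$. Operators of this kind go back to the singular integrals with variable kernels of Calder\'on and Zygmund~\cite{CZ}; also see~\cite{CDR}. The closest earlier result is due to Stefanov \cite[Theorem~3]{Ste}. For homogeneous symbols that are rough in $x$ he proves $L^2$-boundedness under a Besov condition of order $(d-1)/2$, which contains our upper bound for $p=2$. For $p>2$ he obtains an estimate from $B^0_{p,1}$ to $L^p$ with $(d-1)/p'$ derivatives. The upper bound for $p<2$ is a short interpolation argument, and the bulk of our work concerns $p>2$. There one could pass to square functions over sectors~\cite{Cor,ADHPR,GW}, but this leads to the order $(d-1)/2$ only for $p\le4$ and with a logarithmic loss. We instead estimate the $\ell^1$-sum over the sectors directly, using weights that depend on the direction.

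For a single multiplier the situation is well understood. The sufficiency of $s>\alpha_p$ follows from~\cite{CT}, and the sharp growth $\lambda^{\alpha_p}$ was found by Bulj and Kova\v{c}~\cite{BK} and by Stolyarov~\cite{Sto}. For product symbols we only add the failure in $C^{\alpha_p}$ itself and the consequences for MCFs.

The paper is organized as follows. Section~\ref{sc:setup} fixes the notation and states the maximal estimate. Section~\ref{sc:MCF} contains the two main theorems and the proof of existence. The maximal estimate is proved in Section~\ref{sc:max}, and Section~\ref{sc:sharp} constructs the sequences that show optimality.

\section{Setup and preliminaries}\label{sc:setup}

\subsection{General notation}
Throughout, $d\ge2$, $n:=d-1$, $1<p<\infty$ and $p':=p/(p-1)$. The set $\Omega\subset\R^d$ is nonempty, open and bounded, and functions on $\Omega$ are extended by zero. We write $x=(x',x_d)\in\R^n\times\R$, $\e(t):=\exp(2\pi\mathrm it)$ and $\hat u(\xi):=\int u(x)\e(-x\cdot\xi)\dd x$. The product $a\cdot b$ on $\C^N$ is bilinear. Balls $B(x,r)$ are closed, $\langle f\rangle_B$ is the mean of $f$ over $B$, and $M$ is the uncentered Hardy--Littlewood maximal operator. Constants, including those hidden in $\lesssim$, may depend on $d$, $N$, $p$, on a smoothness index $s$ and on fixed bump functions, but never on $\lambda$. The symbols $\eps_k$ denote independent random signs, and $\E$ is the expectation.

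\subsection{H\"older norms}
The space $C^s=C^s(\Sp)$ has its classical meaning if $s$ is an integer, and is the H\"older space otherwise. We denote by $Y_s$ the closure of $C^\infty$ in $C^s$. It is separable, and $C^s$ embeds compactly into $Y_{s'}$ for $s'<s$. For $\lambda\ge2$ we set
\[
\|\psi\|_{(\lambda)}:=\|\psi\|_{C^0}+\lambda^{-d}\|\psi\|_{C^d}.
\]
On spherical polynomials of degree at most $\lambda$ this is equivalent to the supremum norm. By mollification, every $\psi\in C^s$ with $0<s<d$ is a uniformly convergent sum of smooth functions,
\begin{equation}\label{eq:decomp}
\psi=\sum_{k\ge1}\psi_k,\qquad\|\psi_k\|_{(2^k)}\lesssim2^{-ks}\|\psi\|_{C^s}.
\end{equation}

\subsection{Multipliers}
Functions on $\Sp$ are extended $0$-homogeneously, and $T_\psi$ is the Fourier multiplier operator with symbol $\psi$. The next lemma is proved as in \cite[Section~3]{BK}.

\begin{lemma}\label{lem:single}
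We have $\|T_\psi\|_{L^p\to L^p}\lesssim\lambda^{\alpha_p}\|\psi\|_{(\lambda)}$, and $\|T_\psi\|_{L^p\to L^p}\lesssim\|\psi\|_{C^s}$ if $s>\alpha_p$.
\end{lemma}

\begin{proof}
Up to a multiple of the identity, $T_\psi$ is the singular integral with a kernel $k(x/|x|)|x|^{-d}$, where $\|k\|_{L^2(\Sp)}\lesssim\|\psi\|_{H^{d/2}}\lesssim\lambda^{d/2}\|\psi\|_{(\lambda)}$. By Seeger's theorem~\cite{See}, its weak type $(1,1)$ norm is at most $C(\|\psi\|_{C^0}+\|k\|_{L^2})$. Interpolation with Plancherel's theorem and duality give the first bound. The second one follows from~\eqref{eq:decomp}.
\end{proof}

Fix $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$ and put $\eta_R:=\eta(\cdot/R)$. Then $T_{\eta_R}u\to u$ in $L^p$ as $R\to\infty$. If $v_j\rightharpoonup0$ in $L^p(\Omega)$, $\phi\in C_c^\infty(\R^d)$ and $\psi$ is smooth, then
\begin{equation}\label{eq:compact}
T_{\eta_R}v_j\to0\ \text{ in }L^p(\R^d),\qquad \phi T_\psi v_j-T_\psi(\phi v_j)\to0\ \text{ in }L^p(\Omega).
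\end{equation}
The first assertion follows by dominated convergence. The second holds because the commutator has a kernel of size $O(|x-x_0|^{1-d})$ near the diagonal $x=x_0$.

For Schwartz functions $u$ we define, taking suprema over smooth $\psi$,
\[
\Nc_\lambda u(x):=\sup_{\|\psi\|_{(\lambda)}\le1}|T_\psi u(x)|,\qquad
\Nc^su(x):=\sup_{\|\psi\|_{C^s}\le1}|T_\psi u(x)|.
\]
The following result is proved in Section~\ref{sc:max}.

\begin{theorem}[Maximal estimate]\label{thm:max}
For all $\lambda\ge2$ we have $\|\Nc_\lambda u\|_p\lesssim\Gamma_p(\lambda)\|u\|_p$.
\end{theorem}

In view of~\eqref{eq:decomp}, $\Nc^s$ is then bounded on $L^p$ for all $s>\beta_p$. Note that $0<\beta_p<d$.

\subsection{Test functions}
Let $\sigma\C^N=\C^N\uplus\{\infty e:|e|=1\}$ be the sphere compactification, which is identified with the closed unit ball through $z\mapsto z/(1+|z|)$, and let $X:=\overline\Omega\times\sigma\C^N$. For a function $K$ of $(x,z)$ and possibly of $\xi$ we put $EK:=(1+|z|)^{1-p}K$. The test functions of~\cite{Rin} are the $h\colon\overline\Omega\times\C^N\to\C^N$ for which $Eh$ extends continuously to $X$.

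\begin{definition}
A \textbf{compound symbol} of class $\K^{p,s}$ is a map $K\colon\overline\Omega\times\C^N\times\Sp\to\C^N$ such that $EK$ extends continuously to $X\times\Sp$ and
\[
\|K\|_{p,s}:=\sup_{(x,z)\in X}\|EK(x,z,\cdot)\|_{C^s}<\infty.
\]
The norm $\|K\|_{p,(\lambda)}$ is defined in the same way from $\|\cdot\|_{(\lambda)}$. A \textbf{product symbol} is one of the form $K=\Psi^*(\xi)h(x,z)$ with $\Psi\colon\Sp\to\C^{N\times N}$.
\end{definition}

By the compact embedding, $EK\in C(X;Y_{s'})$ whenever $K\in\K^{p,s}$ and $s'<s$. A Schwartz function $u\colon\R^d\to\C^N$ defines a continuous family of measures $\D u(x)$ on $\Sp$ by
\[
\langle\psi,\D u(x)\rangle:=\int\psi(\xi/|\xi|)\cdot\overline{\hat u(\xi)\e(x\cdot\xi)}\dd\xi,\qquad\psi\in C(\Sp;\C^N).
\]
Theorem~\ref{thm:max}, applied to each component, shows that $\D$ extends to a bounded antilinear map
\begin{equation}\label{eq:D}
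\D\colon L^p(\R^d;\C^N)\to L^p(\R^d;Y_s^*),\qquad s>\beta_p,
\end{equation}
where the target is the Bochner space. For $K\in\K^{p,s}$ with $s>\beta_p$ and $u_j\in L^p(\Omega;\C^N)$ we may therefore define
\[
I_{j,R}(K):=\int_\Omega\bigl\langle K(x,u_j(x),\cdot),\D(u_j-T_{\eta_R}u_j)(x)\bigr\rangle\dd x.
\]
For a product symbol this is the integral in~\eqref{eq:rindler}.

\section{Microlocal compactness forms}\label{sc:MCF}

\subsection{Existence and optimality}

\begin{theorem}\label{thm:main}
Let $(u_j)\subset L^p(\Omega;\C^N)$ be bounded and set $\Theta:=\sup_j\|1+|u_j|\|_{L^p(\Omega)}$. Then there are a subsequence (not relabeled), a finite positive measure $\mu$ on $X$ and a weakly* measurable family $(\omega_{x,z})_{(x,z)\in X}$ of $\C^N$-valued distributions on $\Sp$ such that, for all $s>\beta_p$ and $K\in\K^{p,s}$,
\begin{equation}\label{eq:rep}
\ddpr{K,\omega}:=\lim_{R\to\infty}\lim_{j\to\infty}I_{j,R}(K)=\int_X\bigl\langle EK(x,z,\cdot),\omega_{x,z}\bigr\rangle\dd\mu(x,z).
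\end{equation}
In addition:
\begin{itemize}
\item[(A)] \textbf{Canonical form.} The measure $\mu$ is the weak* limit of the images $\mu_j$ of $(1+|u_j|)^p\dd x$ under $x\mapsto(x,u_j(x))$. The subsequence has a weak limit $u$ and, independently of $\eta$,
\[
\ddpr{K,\omega}=\lim_{j\to\infty}\int_\Omega\bigl\langle K(x,u_j(x),\cdot),\D(u_j-u)(x)\bigr\rangle\dd x.
\]
\item[(B)] \textbf{Basic estimates.} For $s>\beta_p$ we have $\int_X\|\omega_{x,z}\|_{Y_s^*}^p\dd\mu\lesssim\Theta^p$. For $K\in\K^{p,d}$ and $\lambda\ge2$,
\[
|\ddpr{K,\omega}|\lesssim\Gamma_p(\lambda)\,\Theta^p\,\|K\|_{p,(\lambda)}.
\]
\item[(C)] \textbf{Product symbols.} Let $s>\alpha_p$, or let $p=2$ and $s=0$. Then the limit~\eqref{eq:rindler} exists for all test functions $h$ and all $\Psi\in C^s(\Sp;\C^{N\times N})$, and it equals
\[
\int_{\overline\Omega}\hat\omega_x\bigl(Eh(x,\cdot),\Psi\bigr)\dd\bar\mu(x).
\]
Here $\bar\mu$ is the projection of $\mu$ to $\overline\Omega$, and $(\hat\omega_x)$ is a weakly* measurable family of sesquilinear forms on $C(\sigma\C^N;\C^N)\times C^s$ with
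\[
|\hat\omega_x(g,\Psi)|\lesssim\|g\|_\infty\|\Psi\|_{C^s},\qquad|\hat\omega_x(g,\Psi)|\lesssim\lambda^{\alpha_p}\|g\|_\infty\|\Psi\|_{(\lambda)}.
\]
\end{itemize}
\end{theorem}

As in~\cite{Rin}, we say that the subsequence \textbf{generates} $\omega$. None of the thresholds and growth rates above can be improved:

\begin{theorem}\label{thm:sharp}
For every $N\ge1$ and every $\Omega$ the following assertions hold. In each of them $\omega$ is generated by a sequence with $\|u_j\|_p=1$, and all symbols are smooth in $\xi$.
\begin{itemize}
\item[(i)] For each $\lambda\ge2$ there are $\omega$ and $K$ with $\|K\|_{p,(\lambda)}\le1$ and $|\ddpr{K,\omega}|\gtrsim\Gamma_p(\lambda)$.
\item[(ii)] There is an $\omega$ with $\sup\{|\ddpr{K,\omega}|:\|K\|_{p,\beta_p}\le1\}=\infty$.
\item[(iii)] If $p\ne2$, then (i) and (ii) hold for product symbols with $\lambda^{\alpha_p}$ in place of $\Gamma_p(\lambda)$ and $\alpha_p$ in place of $\beta_p$.
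\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
We add some comments on the statements.
\begin{enumerate}
\item In terms of the generalized Young measure $(\nu_x,\lambda_\nu,\nu_x^\infty)$ of the sequence, $\mu$ equals $(1+|z|)^p\nu_x(\mathrm dz)\dd x$ on $\overline\Omega\times\C^N$ and $\nu^\infty_x(\mathrm dz)\lambda_\nu(\mathrm dx)$ at infinity. With $K^\infty(x,e,\xi):=EK(x,\infty e,\xi)$, formula~\eqref{eq:rep} thus reads
\begin{align*}
\ddpr{K,\omega}&=\int_\Omega\!\int\bigl\langle K(x,z,\cdot),(1+|z|)\omega_{x,z}\bigr\rangle\dd\nu_x(z)\dd x\\
&\quad+\int_{\overline\Omega}\!\int\bigl\langle K^\infty(x,e,\cdot),\omega_{x,\infty e}\bigr\rangle\dd\nu_x^\infty(e)\dd\lambda_\nu(x).
\end{align*}
Splitting $\hat\omega_x$ in the same way gives the oscillation and concentration parts of~\cite{Rin}. Since $\alpha_p<d/2$, part~(C) contains the existence and representation statement of \cite[Theorem~3.3]{Rin}.
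\item If $p\ne2d$, then summing (B) over dyadic blocks in $\xi$ bounds $\omega$ on the endpoint Besov class $EK\in B^{\beta_p}_{\infty,1}(\Sp;C(X))$. By Theorem~\ref{thm:sharp}(i), this estimate fails for $p=2d$.
\item For $d\ge5$ and $p\le(d-1)/(\lfloor d/2\rfloor+1)$, the smoothness assumed in~\cite{Rin} is too low for compound symbols.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Select a subsequence such that $u_j\rightharpoonup u$ and $\mu_j\overset{*}{\rightharpoonup}\mu$.

\step1 For $s>\beta_p$ and $F\in C(X;Y_s)$ let
\[
J_j(F):=\int_\Omega(1+|u_j|)^{p-1}\bigl\langle F(x,u_j(x)),\D(u_j-u)(x)\bigr\rangle\dd x.
\]
H\"older's inequality and~\eqref{eq:D} give
\begin{equation}\label{eq:Jj}
|J_j(F)|\lesssim\Theta\Bigl(\int_X\|F\|_{C^s}^{p'}\dd\mu_j\Bigr)^{1/p'}.
\end{equation}
Consider the functions $f(x,z)\psi(\xi)$, where $f$ lies in a countable dense subset of $C(X;\C^N)$ and $\psi$ in a basis of spherical harmonics. Their span is dense in $C(X;Y_s)$ for every $s$. After a diagonal selection, $J(F):=\lim_jJ_j(F)$ therefore exists for all $s>\beta_p$ and all $F\in C(X;Y_s)$.

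Passing to the limit in~\eqref{eq:Jj}, we see that $J$ extends to a functional on $L^{p'}(\mu;Y_s)$ of norm at most $C\Theta$. As $Y_s$ is separable, there is a weakly* measurable family $\omega_{x,z}\in Y_s^*$ with
\[
J(F)=\int_X\langle F,\omega_{x,z}\rangle\dd\mu,\qquad\int_X\|\omega_{x,z}\|^p_{Y_s^*}\dd\mu\lesssim\Theta^p.
\]
Testing with the countable family above shows that the families belonging to two values of $s$ agree $\mu$-almost everywhere. Letting $s\downarrow\beta_p$ along a sequence, we obtain one family that serves for all $s$.

\step2 Let $K\in\K^{p,s}$ and $\beta_p<s'<s$, so that $EK\in C(X;Y_{s'})$. For $G\in L^p(\Omega;Y_{s'}^*)$ put $L_j(G):=\int_\Omega\langle K(x,u_j(x),\cdot),G(x)\rangle\dd x$. These functionals are uniformly bounded. If $G=\phi(x)l$ with $\phi\in C(\overline\Omega)$ and $l\in Y_{s'}^*$, then
\[
L_j(G)=\int_X\phi(x)(1+|z|)^{-1}\langle EK(x,z,\cdot),l\rangle\dd\mu_j,
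\]
which converges. By density, $L_j(G)$ converges for every $G$. Now
\[
I_{j,R}(K)=J_j(EK)+L_j\bigl(\D(u-T_{\eta_R}u)\bigr)-L_j\bigl(\D T_{\eta_R}(u_j-u)\bigr).
\]
As $j\to\infty$, the last term vanishes by~\eqref{eq:compact} and~\eqref{eq:D}, and the middle term has a limit of size $O(\|u-T_{\eta_R}u\|_p)$. This proves~\eqref{eq:rep} and (A). The second estimate in (B) follows from (A), H\"older's inequality and Theorem~\ref{thm:max}.

\step3 For smooth $\Psi$ define $m^\Psi\in L^p(\mu;\C^N)$ by $b\cdot m^\Psi(x,z)=\langle\Psi^*b,\omega_{x,z}\rangle$ for all $b\in\C^N$. It depends antilinearly on $\Psi$. Let $\phi\in C_c^\infty(\R^d)$ be real. Weak lower semicontinuity of the norm gives $\limsup_j\|\phi(u_j-u)\|_p\le2\|\phi\|_{L^p(\bar\mu)}$. Hence, by (A) and~\eqref{eq:compact},
\begin{align*}
\Bigl|\int_X\phi\,Eh\cdot m^\Psi\dd\mu\Bigr|&=\lim_{j\to\infty}\Bigl|\int_\Omega h(\cdot,u_j)\cdot\overline{T_\Psi[\phi(u_j-u)]}\dd x\Bigr|\\
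&\le2\|T_\Psi\|_{L^p\to L^p}\|Eh\|_{L^{p'}(\mu)}\|\phi\|_{L^p(\bar\mu)}.
\end{align*}
Disintegrate $\mu=\bar\mu(\mathrm dx)\otimes\mu_x(\mathrm dz)$ with probability measures $\mu_x$. Varying first $h$ and then $\phi$, we find
\[
\|m^\Psi(x,\cdot)\|_{L^p(\mu_x)}\le2\|T_\Psi\|_{L^p\to L^p}\qquad\text{for $\bar\mu$-a.e.\ }x.
\]
Outside one null set, this holds for all $\Psi$ in a countable $\mathbb Q[\mathrm i]$-linear space that is dense in $C^\infty$. For such $\Psi$ set $\hat\omega_x(g,\Psi):=\int g\cdot m^\Psi(x,\cdot)\dd\mu_x$, and let $\hat\omega_x:=0$ on the null set. By Lemma~\ref{lem:single} these forms extend to $\Psi\in Y_{s'}\supset C^s$, where $\alpha_p<s'<s$, and satisfy the bounds in (C). If $p=2$ and $s=0$, use Plancherel's theorem and $s'=0$.

The formula in (C) holds for the countably many $\Psi$ by~\eqref{eq:rep}. The integrals in~\eqref{eq:rindler} are bounded by $C\Theta^p\|Eh\|_\infty\|\Psi\|_{C^{s'}}$ uniformly in $j$ and $R$. So both the existence of the limits and the formula carry over to all $\Psi\in Y_{s'}$.
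\end{proof}

\subsection{Relationship with H-distributions}
Let $u_j\rightharpoonup0$ in $L^p(\Omega)$ and let $(v_j)$ be bounded in $L^{p'}(\Omega)$. Up to conjugation, their H-distribution~\cite{AM} is the functional
\[
\phi\otimes\bar\psi\mapsto\lim_{j\to\infty}\int\phi\,v_j\,\overline{T_\psi u_j}\dd x.
\]
Apply (A) and (C) to the sequence $(u_j,|v_j|^{p'-2}v_j)$ in $L^p(\Omega;\C^2)$, with $h(z_1,z_2)=(|z_2|^{p-2}z_2,0)$. It follows that the H-distribution is continuous on $C(\overline\Omega;C^s)$ for every $s>\alpha_p$; that is, it has order $0$ in $x$ and order $s$ in $\xi$. Remark~\ref{rem:Hdist} shows that this fails for $s=\alpha_p$ if $p\ne2$. In particular, such an H-distribution need not be a measure.

\section{The maximal estimate}\label{sc:max}

In this section and the next, $y:=\xi'/\xi_d$. A function of $y$ is regarded as a $0$-homogeneous symbol that vanishes for $\xi_d\le0$. All integrals in $a$ extend over the unit ball of $\R^n$.

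\subsection{Reduction to sectors}
Fix $\varphi\in C_c^\infty(\R^n)$ supported in $B(0,1/2)$, let $\lambda=2^L$ with $L\ge1$, and let $P_a$ be the multiplier operator with symbol $\varphi(\lambda(y-a))$.

\begin{proposition}\label{prop:sector}
We have $\bigl\|\lambda^n\int|P_au|\dd a\bigr\|_p\lesssim\Gamma_p(\lambda)\|u\|_p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By a partition of unity and rotations, it suffices to consider symbols $\psi=m(y)$ with $m$ supported in $B(0,1/2)$ and $\|m\|_\infty+\lambda^{-d}\|m\|_{C^d}\lesssim1$. Take $\phi\in C_c^\infty(B(0,1/4))$ with integral one and vanishing moments of orders $1,\dots,d-1$, and put $\phi_k:=2^{kn}\phi(2^k\cdot)$. Then
\[
m=(m*\phi_1)*\phi_1+\sum_{k\ge2}\bigl[m*(\phi_k-\phi_{k-1})\bigr]*(\phi_k+\phi_{k-1}).
\]
In the $k$th term the first factor is supported in $B(0,1)$ and bounded by $C\min\{1,(\lambda2^{-k})^d\}$. The second factor is $2^{kn}\varphi(2^k\cdot)$, where $\varphi=\phi+2^{-n}\phi(\cdot/2)$, or $\varphi=\phi$ if $k=1$. Writing $P_a^k$ for the corresponding operators at scale $2^k$, we get
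\[
|T_\psi u|\lesssim\sum_{k\ge1}\min\{1,(\lambda2^{-k})^d\}\,2^{kn}\!\int|P_a^ku|\dd a.
\]
The right-hand side does not depend on $\psi$. By Proposition~\ref{prop:sector} its $L^p$-norm is at most $C\sum_k\min\{1,(\lambda2^{-k})^d\}\Gamma_p(2^k)\|u\|_p$. This is $O(\Gamma_p(\lambda)\|u\|_p)$ because $0<\beta_p<d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sector} for $p\le2$]
The linear substitution $\xi\mapsto(\lambda(\xi'-a\xi_d),\xi_d)$ turns the symbol of $P_a$ into the fixed Mihlin multiplier $\varphi(y)$. So the $P_a$ are uniformly of weak type $(1,1)$, and $u\mapsto P_au(x)$ maps $L^1$ to $L^{1,\infty}(\mathrm dx\dd a)$ with norm $O(1)$. By Plancherel's theorem it maps $L^2$ to $L^2(\mathrm dx\dd a)$ with norm $O(\lambda^{-n/2})$. The Marcinkiewicz theorem gives the norm $O(\lambda^{-n/p'})$ from $L^p$ to $L^p(\mathrm dx\dd a)$. H\"older's inequality in $a$ finishes the proof, since $n-n/p'=n/p$.
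\end{proof}

\subsection{Averages over hyperplanes}
From now on let $p>2$ and $q:=p'\in(1,2)$. We argue by duality against a bounded, compactly supported function $w_0\ge0$ with $\|w_0\|_q=1$. Fix $1<\rho<r<q$ and put $w:=(M(w_0^r))^{1/r}$. This function is positive, bounded and lower semicontinuous, with $w\ge w_0$ almost everywhere and $\|w\|_q\lesssim1$. By the Coifman--Rochberg lemma~\cite{CR},
\begin{equation}\label{eq:A1}
\langle w\rangle_B\le\langle w^\rho\rangle_B^{1/\rho}\lesssim\min_Bw\qquad\text{for all balls }B.
\end{equation}
We write $\gamma(x,\ell):=\min_{B(x,\ell)}w$. The scales $\ell$ always range over $2^\Z$.

Choose $0\le\chi\in C_c^\infty(\R^n)$, supported in $\{1/4\le|x'|\le2\}$ and equal to one on $\{1/2\le|x'|\le1\}$. Define
\[
\Rc_{a,\ell}f(x):=\ell^{-n}\int_{\R^n}\chi(t/\ell)\,f(x'+t,\,x_d-a\cdot t)\dd t.
\]
We need two elementary bounds:
\begin{align}
\int|\Rc_{a,\ell}f(x)|\dd a&\lesssim\langle|f|\rangle_{B(x,3\ell)},\label{eq:R1}\\
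\int\|\Rc_{a,\ell}f\|_2^2\dd a&\lesssim\int\frac{|\hat f(\xi)|^2}{1+\ell|\xi|}\dd\xi.\label{eq:R2}
\end{align}
The first holds because, for $|t|\sim\ell$, the image of $\mathrm da$ under $a\mapsto a\cdot t$ has density $O(1/\ell)$. For the second, note that $\Rc_{a,\ell}$ has the symbol $\hat\chi(\ell(a\xi_d-\xi'))$. If $|\xi'|\ge2|\xi_d|$, this decays rapidly in $\ell|\xi|$. Otherwise the integral of its squared modulus in $a$ is $O((1+\ell|\xi|)^{-n})$.

The proof of the next lemma uses a standard device for rough operators, cf.~\cite{Chr,See}: a Calder\'on--Zygmund decomposition, combined with a truncation in height that depends on the separation of scales.

\begin{lemma}\label{lem:hyper}
For $t>0$ let $\Rc_a^t(x):=\sup\{\Rc_{a,\ell}w(x):\gamma(x,\ell)\le t\}$. Then
\[
\iint_{\{w>t/2\}}w\,\Rc_a^t\dd x\dd a\lesssim t^2\,|\{w>t/2\}|.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $t=1$.

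\step1 Let $O:=\{w>1\}$ and $O':=\{w>1/2\}$. The condition $\gamma(x,\ell)\le1$ means that $\dist(x,O^c)\le\ell$. By~\eqref{eq:A1},
\begin{equation}\label{eq:touch}
\langle w^\rho\rangle_B\lesssim1\qquad\text{for every ball $B$ that meets }O^c.
\end{equation}
Decompose $O$ into dyadic Whitney cubes $Q$, so that $\operatorname{diam}Q\le\dist(Q,O^c)\le4\operatorname{diam}Q$. Then $\langle w^\rho\rangle_Q\lesssim1$, and therefore $\int_{O'}(w+w^\rho)\lesssim|O'|$.

For a function $f$ let $b_\delta[f]$ be the sum of $(f-\langle f\rangle_Q)1_Q$ over the Whitney cubes of side $\delta$. The function $w-\sum_\delta b_\delta[w]$ is bounded by a constant, so it contributes $O(|O'|)$ to the integral in the lemma. If $\dist(x,O^c)\le\ell$, then only cubes of side at most $4\ell$ meet $B(x,3\ell)$. For $k\ge-2$ and $f\ge0$ put
\[
\Lambda_k(f,g):=\iint f(x)\sup_{\ell\ge\dist(x,O^c)}\bigl|\Rc_{a,\ell}\,b_{2^{-k}\ell}[g](x)\bigr|\dd x\dd a.
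\]
It remains to prove that $\sum_k\Lambda_k(w1_{O'},w)\lesssim|O'|$. Let $H:=2^{k/16}$, $w^\flat:=w1_{\{w\le H\}}$ and $w^\sharp:=w-w^\flat$. Then $w^\sharp\le H^{1-\rho}w^\rho$ and
\[
\Lambda_k(w1_{O'},w)\le\Lambda_k(w^\sharp,w)+\Lambda_k(w,w^\sharp)+\Lambda_k(w^\flat1_{O'},w^\flat).
\]

\step2 Replace the supremum by a sum and use~\eqref{eq:R1}. This yields
\[
\Lambda_k(f,g)\lesssim\sum_\ell\int|b_{2^{-k}\ell}[g](z)|\;\ell^{-d}\!\int_{B(z,3\ell)}f(x)1_{\{\dist(x,O^c)\le\ell\}}\dd x\dd z.
\]
The inner integral vanishes unless $B(z,4\ell)$ meets $O^c$. Hence
\[
\Lambda_k(f,g)\lesssim\Bigl(\sup_{B\cap O^c\ne\emptyset}\langle f\rangle_B\Bigr)\int_O|g|.
\]
Together with~\eqref{eq:touch} this gives $\Lambda_k(w^\sharp,w)+\Lambda_k(w,w^\sharp)\lesssim H^{1-\rho}|O'|$.

\step3 Let $\delta=2^{-k}\ell$ and $b=b_\delta[w^\flat]$. Since $b$ has mean zero on each dyadic cube of side $\delta$, Poincar\'e's inequality gives $|\int b\bar f|\lesssim\delta\|b\|_2\|\nabla f\|_2$ for all $f\in H^1$. Therefore $\int_{|\xi|\le\kappa}|\hat b|^2\lesssim(\kappa\delta)^2\|b\|_2^2$ for all $\kappa>0$. Splitting the integral in~\eqref{eq:R2} at $\kappa=2^{k/2}/\ell$, we get
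\[
\int\|\Rc_{a,\ell}b\|_2^2\dd a\lesssim2^{-k/2}\|b\|_2^2.
\]
Moreover, $\sum_\delta\|b_\delta[w^\flat]\|_2^2\le H^2|O|$. Bounding the supremum by an $\ell^2$-sum and using the Cauchy--Schwarz inequality, we arrive at
\[
\Lambda_k(w^\flat1_{O'},w^\flat)\lesssim2^{-k/4}H^2|O'|=2^{-k/8}|O'|.
\]
The bounds of Steps~2 and~3 are summable in $k$.
\end{proof}

\subsection{Weights adapted to plates}
Let $A_{a,\ell}f(x)$ be the mean of $f$ over $x+\Pi_{a,\ell}$, where
\[
\Pi_{a,\ell}:=\{z\in\R^d:|z'|\le\ell,\ |z_d+a\cdot z'|\le\ell/\lambda\}.
\]
This plate is convex and symmetric, and it lies in the interior of $B(0,2\ell)$. The next lemma is the heart of the proof. It divides $w$ by a weight that depends on the direction, so that all plate averages of the quotient are controlled by one function that does not.

\begin{lemma}\label{lem:weights}
There are measurable functions $v_a(x)\in(0,\infty]$ and $W(x)\ge0$ such that
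\begin{itemize}
\item[(i)] $\iint w\,v_a\dd x\dd a\lesssim1$,
\item[(ii)] $\|W\|_{p/(p-2)}\lesssim\lambda^{-n}\Gamma_p(\lambda)^2$,
\item[(iii)] $A_{a,\ell}(w/v_a)(x)\lesssim\inf_{B(x,\ell)}W$ for all $x$, $a$ and $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\lambda=2^L$. We define
\begin{gather*}
v_a:=\sum_{k\in\Z}2^{-k(2-q)}\,\Rc_a^{2^k}\,1_{\{w>2^{k-1}\}},\qquad W:=\max_{0\le i\le L}2^{-in}W_i^{2-q},\\
W_i(x):=\sup\{\gamma(z,\delta):\delta>0,\ |z-x|<2^{i+1}\delta\}.
\end{gather*}

\step1 By Lemma~\ref{lem:hyper}, the integral in (i) is at most $C\sum_k2^{kq}|\{w>2^{k-1}\}|\lesssim1$.

For (ii) we use the change of aperture argument of Fefferman and Stein~\cite{FS}. If $W_i(x)>t$, then some ball $B(z,\delta)$ with $|z-x|<2^{i+1}\delta$ lies in $\{w>t\}$, and so $M1_{\{w>t\}}(x)\gtrsim2^{-id}$. Consequently $|\{W_i>t\}|\lesssim2^{id}|\{w>t\}|$ and $\|W_i\|_q^q\lesssim2^{id}$. Since $p/(p-2)=q/(2-q)$,
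\[
\|W\|_{p/(p-2)}^{p/(p-2)}\lesssim\sum_{i=0}^L2^{-inp/(p-2)}\,2^{id}=\sum_{i=0}^L2^{i(p-2d)/(p-2)}.
\]
Thus $\|W\|_{p/(p-2)}$ is $O(1)$ if $p<2d$, is $O(L^{1-2/p})$ if $p=2d$, and is $O(\lambda^{1-2d/p})$ if $p>2d$. This is (ii).

\step2 We claim that
\begin{equation}\label{eq:plate}
A_{a,\ell}w(z)\lesssim\sum_{i=0}^L2^{-in}\,\Rc_{a,2^{-i}\ell}w(z).
\end{equation}
Let $\tau:=\ell/\lambda$ and $z_t:=(z'+t,z_d-a\cdot t)$. Every point of $z+\Pi_{a,\ell}$ lies in $B(z_t,3\tau)$ for a set of parameters $|t|\le\ell$ of measure at least $c\tau^n$. Hence, by~\eqref{eq:A1},
\[
A_{a,\ell}w(z)\lesssim\ell^{-n}\int_{|t|\le\ell}\langle w\rangle_{B(z_t,3\tau)}\dd t\lesssim\ell^{-n}\int_{|t|\le\ell}\gamma(z_t,3\tau)\dd t.
\]
For $|t|\ge\tau/2$ we use $\gamma(z_t,3\tau)\le w(z_t)$ and split into dyadic annuli. For $|t|<\tau/2$ the ball $B(z_t,3\tau)$ contains all $z_{t'}$ with $|t'|\le\tau$, so that $\gamma(z_t,3\tau)\lesssim\Rc_{a,\tau}w(z)$. This proves~\eqref{eq:plate}.

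Group the indices $i$ in~\eqref{eq:plate} according to the integer $k$ with $2^{k-1}<\gamma(z,2^{-i}\ell)\le2^k$. For $i$ in the $k$th group we have $w(z)>2^{k-1}$ and $\Rc_{a,2^{-i}\ell}w(z)\le\Rc_a^{2^k}(z)$. The sum of $2^{-in}$ over a group is at most twice its largest term. Therefore
\begin{equation}\label{eq:plate2}
A_{a,\ell}w(z)\lesssim v_a(z)\max_{0\le i\le L}2^{-in}\gamma(z,2^{-i}\ell)^{2-q}.
\end{equation}

\step3 Let $z\in x+\Pi_{a,\ell}$. Then $x+\Pi_{a,\ell}\subset z+\Pi_{a,2\ell}$. Furthermore, all points of $B(x,\ell)$ are within distance $3\ell$ of $z$, so $\gamma(z,2^{1-i}\ell)\le W_i$ on $B(x,\ell)$. Using~\eqref{eq:plate2} at the scale $2\ell$, we get
\[
A_{a,\ell}w(x)\le2^dA_{a,2\ell}w(z)\lesssim v_a(z)\inf_{B(x,\ell)}W.
\]
Hence $w(z)/v_a(z)\lesssim w(z)\inf_{B(x,\ell)}W\big/A_{a,\ell}w(x)$, and averaging in $z$ gives (iii).
\end{proof}

\subsection{Summation over the frequencies}
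Let $(\Delta_j)_{j\in\Z}$ be smooth Littlewood--Paley projections to $|\xi|\sim2^j$ that sum to the identity. We use the weighted Littlewood--Paley inequality
\begin{equation}\label{eq:LP}
\int|f|\,w\dd x\lesssim\int\Bigl(\sum_j|\Delta_jf|^2\Bigr)^{1/2}w\dd x,\qquad\hat f\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
It holds for every $A_1$-weight, with a constant that depends only on $d$ and the $A_1$-constant, and is a part of the identity $\dot F^{0,w}_{1,2}=H^1_w$ in \cite[Theorem~1.4]{Bui}. It applies to our $w$ by~\eqref{eq:A1}.

\begin{proof}[Proof of Proposition~\ref{prop:sector} for $p>2$]
By approximation and Fatou's lemma we may assume that $\hat u\in C_c^\infty(\R^d\setminus\{0\})$. Put $F_{a,j}:=P_a\Delta_ju$ and $\ell_j:=\lambda2^{-j}$. By~\eqref{eq:LP}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights}(i),
\begin{equation}\label{eq:CS}
\lambda^n\iint|P_au|\,w_0\dd x\dd a\lesssim\lambda^{n/2}\Bigl(\sum_j\lambda^n\iint|F_{a,j}|^2\frac w{v_a}\dd x\dd a\Bigr)^{1/2}.
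\end{equation}

\step1 The spectrum of $F_{a,j}$ lies in the set where $\xi_d\sim2^j$ and $|\xi'-a\xi_d|\lesssim1/\ell_j$. So $F_{a,j}$ is reproduced by convolution with a function
\[
\ell_j^{-n}2^j\,\zeta\bigl(x'/\ell_j,\ 2^j(x_d+a\cdot x')\bigr),
\]
where $\zeta$ is a fixed Schwartz function. By the Cauchy--Schwarz inequality it follows that $|F_{a,j}|^2\lesssim\sum_{k\ge0}2^{-k}A_{a,2^k\ell_j}(|F_{a,j}|^2)$. The operators $A_{a,\ell}$ are symmetric, and the infimum of $W$ over a ball decreases as the ball grows. Thus Lemma~\ref{lem:weights}(iii) yields
\begin{equation}\label{eq:step1}
\int|F_{a,j}|^2\frac w{v_a}\dd x\lesssim\int|F_{a,j}(x)|^2\inf_{B(x,\ell_j)}W\dd x.
\end{equation}

\step2 We can write $F_{a,j}=T_{m_a}\Delta_ju$, where $m_a$ is the product of $\varphi(\lambda(y-a))$ and a smooth cut-off to $\xi_d\sim2^j$. For all multi-indices $\kappa$,
\[
|\partial^\kappa m_a(\xi)|\lesssim\ell_j^{|\kappa|}\,1_{\{|a-y|\le1/\lambda\}}.
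\]
For $z\in\R^d$ let $\theta_z(x):=(1+|x-z|/\ell_j)^{2d}$. We claim that
\begin{equation}\label{eq:local}
\lambda^n\iint|T_{m_a}f|^2\,\theta_z^{-1}\dd x\dd a\lesssim\int|f|^2\,\theta_z^{-1}\dd x.
\end{equation}
We may take $z=0$. The dual inequality is
\[
\Bigl\|\lambda^n\int T_{m_a}^*g_a\dd a\Bigr\|_{L^2(\theta_0)}^2\lesssim\lambda^n\int\|g_a\|_{L^2(\theta_0)}^2\dd a.
\]
Now $\|g\|^2_{L^2(\theta_0)}\sim\sum_{|\kappa|\le d}\ell_j^{-2|\kappa|}\|\partial^\kappa\hat g\|_2^2$. So the dual inequality follows from the Leibniz rule and the Cauchy--Schwarz inequality in $a$, because for each $\xi$ only a set of parameters $a$ of measure $O(\lambda^{-n})$ contributes.

\step3 We have $\inf_{B(x,\ell_j)}W\lesssim\ell_j^{-d}\int W(z)\theta_z(x)^{-1}\dd z\lesssim MW(x)$. Insert the first of these inequalities into~\eqref{eq:step1}, apply~\eqref{eq:local}, and then use the second. This gives
\[
\sum_j\lambda^n\iint|F_{a,j}|^2\frac w{v_a}\dd x\dd a\lesssim\int\sum_j|\Delta_ju|^2\,MW\dd x\lesssim\|u\|_p^2\,\|W\|_{p/(p-2)},
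\]
where we also used the Littlewood--Paley and Hardy--Littlewood inequalities. By Lemma~\ref{lem:weights}(ii), the right-hand side of~\eqref{eq:CS} is $O(\Gamma_p(\lambda)\|u\|_p)$. It remains to take the supremum over $w_0$.
\end{proof}

\section{Optimality}\label{sc:sharp}

\subsection{Lower bounds for the maximal operators}
The following lemma lets us treat integer and fractional endpoints together. On the torus $\T^k$ we let $\langle D\rangle$ be the multiplier with symbol $(1+|l|^2)^{1/2}$, $l\in\Z^k$.

\begin{lemma}\label{lem:kolm}
For $s>0$ and $f\in C^\infty(\T^k)$,
\[
\|\langle D\rangle^{-s}f\|_{L^{1/2}}\lesssim S:=\sup\Bigl\{\Bigl|\int fm\Bigr|:m\in C^\infty(\T^k),\ \|m\|_{C^s}\le1\Bigr\}.
\]
\end{lemma}

\begin{proof}
If $s$ is not an integer, then $\langle D\rangle^{-s}$ maps $L^\infty$ to $C^s$, and even the $L^1$-norm is $O(S)$. If $s$ is an integer, the Hahn--Banach theorem gives $f=\sum_{|\kappa|\le s}\partial^\kappa\mu_\kappa$ with measures $\mu_\kappa$ of mass $O(S)$. The operators $\langle D\rangle^{-s}\partial^\kappa$ are of weak type $(1,1)$, and $L^{1,\infty}(\T^k)$ embeds into $L^{1/2}(\T^k)$. Apply this to mollifications of the $\mu_\kappa$ and pass to the limit.
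\end{proof}

\begin{proposition}\label{prop:lower}
With all suprema taken over smooth $\psi$, the following hold:
\begin{itemize}
\item[(a)] If $p\ne2$, then
\[
\sup_{\|\psi\|_{(\lambda)}\le1}\|T_\psi\|_{L^p\to L^p}\gtrsim\lambda^{\alpha_p},\qquad\sup_{\|\psi\|_{C^{\alpha_p}}\le1}\|T_\psi\|_{L^p\to L^p}=\infty.
\]
\item[(b)] $\|\Nc_\lambda\|_{L^p\to L^p}\gtrsim\Gamma_p(\lambda)$, and $\Nc^{\beta_p}$ is unbounded on $L^p$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is a large power of $4$. Fix $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $[-2,2]^n$.

\step1 \textit{Proof of (a), and hence of (b) for $p>2d$.} The first assertion is known~\cite{BK,Sto}; we include it because the same example gives the second. By duality let $p<2$. The phase $\Phi(\xi):=y_1+|y|^2/2$ has nonzero gradient and Hessian determinant $-1$ at $\xi=e_d$. Choose $f\ne0$ with $\hat f\in C_c^\infty$ supported in a small neighborhood of $e_d$. For integers $\kappa\ge1$ define $g_\kappa$ by $\hat g_\kappa=\kappa^{\alpha_p}\e(\kappa\Phi)\hat f$. Stationary phase, Plancherel's theorem and interpolation give
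\[
\|g_\kappa\|_\infty\lesssim\kappa^{\alpha_p-d/2}\to0,\qquad\|g_\kappa\|_{p'}\lesssim1.
\]
For $m\in C^\infty(\T)$ let $\psi_m:=\chi(y)m(\Phi)$. Then
\[
\int T_{\psi_m}f\ \overline{g_\kappa}\dd x=\int_\T m(t)f_\kappa(t)\dd t,\qquad f_\kappa(t):=\kappa^{\alpha_p}\e(-\kappa t)A(t),
\]
where $0\ne A\in C_c^\infty((-1/2,1/2))$ is the density of the image of $|\hat f|^2\dd\xi$ under $\Phi$. The choice $\kappa=\lambda$ and $m(t)=\e(\lambda t)$ proves the first assertion.

Suppose now that $\|T_\psi\|_{L^p\to L^p}\lesssim\|\psi\|_{C^{\alpha_p}}$. Since $g_\kappa\to0$ pointwise, the Brezis--Lieb lemma allows us to choose $\kappa_1\ll\dots\ll\kappa_J$ inductively so that $\|\sum_i\eps_ig_{\kappa_i}\|_{p'}\lesssim J^{1/p'}$ for all signs. By Lemma~\ref{lem:kolm},
\[
\Bigl\|\sum_i\eps_i\langle D\rangle^{-\alpha_p}f_{\kappa_i}\Bigr\|_{L^{1/2}}\lesssim J^{1/p'}.
\]
On the other hand, $\e(\kappa t)\langle D\rangle^{-\alpha_p}f_\kappa\to A$ uniformly as $\kappa\to\infty$. If $\kappa_1$ is large, Khintchine's inequality therefore shows that the left-hand side is at least $cJ^{1/2}$ for some choice of signs. As $p'>2$, this is impossible for large $J$.

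\step2 \textit{Proof of (b) for $p\le2$.} Let $\hat v(\xi):=\lambda F(\xi')G(\lambda(\xi_d-1))$, where $F,G\ge0$ are smooth, have integral one, and are supported in small neighborhoods of the origin. Then $\|v\|_p\sim\lambda^{1/p}$. The symbols $\psi_b:=\chi(y)\e(-b\cdot y)$, $b\in\R^n$, satisfy $\|\psi_b\|_{C^s}\lesssim(1+|b|)^s$. For $|x|\le\lambda$ and $b=x'$,
\[
|T_{\psi_b}v(x)|=\Bigl|\int\hat v(\xi)\,\e\bigl((\xi_d-1)(x_d+x'\cdot y)\bigr)\dd\xi\Bigr|\ge\frac12.
\]
Hence $\Nc_\lambda v\gtrsim1$ and $\Nc^{n/p}v(x)\gtrsim(1+|x'|)^{-n/p}$ on $B(0,\lambda)$. It follows that
\[
\|\Nc_\lambda v\|_p\gtrsim\lambda^{n/p}\|v\|_p,\qquad\|\Nc^{n/p}v\|_p\gtrsim(\log\lambda)^{1/p}\|v\|_p.
\]

\step3 \textit{Proof of (b) for $2\le p<2d$, and of its second assertion for $p=2d$.} We first pass to $\R^n$, as in de Leeuw's restriction theorem~\cite{dL}. For $m\in C^\infty(\T^n)$ let $\psi_m:=\chi(y)m(y)$. Let $\mathcal F$ be a family of such $m$, and suppose that $v\mapsto\sup_{m\in\mathcal F}|T_{\psi_m}v|$ has norm $A$ on $L^p(\R^d)$. Let $V$ be a function on $\R^n$ with $\hat V\in C_c^\infty([-1,1]^n)$, and let
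\[
\zeta_\delta(x_d):=\delta^{1/p}\zeta(\delta x_d)\e(x_d),\qquad\hat\zeta\in C_c^\infty(\R),\quad\|\zeta\|_p=1.
\]
The Hausdorff--Young inequality gives $\|T_{\psi_m}(V\otimes\zeta_\delta)-(T_mV)\otimes\zeta_\delta\|_p=O(\delta)$ for each $m$. Exhausting $\mathcal F$ by finite families, we get $\|\sup_{\mathcal F}|T_mV|\|_p\le A\|V\|_p$. All $T_mV$ are reproduced by convolution with one Schwartz function, and so
\begin{equation}\label{eq:lattice}
\sum_{k\in\Z^n}\sup_{m\in\mathcal F}|T_mV(k)|^p\lesssim A^p\|V\|_p^p.
\end{equation}

Choose $\hat V_0\in C_c^\infty([-1,1]^n)$ whose integer translates sum to one; then $V_0(k)=\delta_{0k}$ on $\Z^n$. With $I:=\{1,\dots,\lambda\}^n$, let $V:=\sum_{k\in I}\eps_kV_0(\cdot-k)$. Then $\|V\|_p^p\lesssim\lambda^n$, and for $k\in I$,
\[
T_mV(k)=\int_{\T^n}mf_k\dd y,\qquad f_k(y):=\sum_{l\in I-k}\eps_{k+l}\,\e(-l\cdot y).
\]
By Khintchine's inequality,
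\[
\E\|f_k\|_{L^1}\gtrsim\lambda^{n/2},\qquad\E\|\langle D\rangle^{-n/2}f_k\|_{L^{1/2}}\gtrsim\Bigl(\sum_{l\in I-k}(1+|l|^2)^{-n/2}\Bigr)^{1/2}\gtrsim(\log\lambda)^{1/2}.
\]
First let $\mathcal F$ be the unit ball of the norm $\|m\|_\infty+\lambda^{-d}\|m\|_{C^d}$. Testing with a de la Vall\'ee Poussin mean of $\bar f_k/|f_k|$ shows that $\sup_{\mathcal F}|T_mV(k)|\gtrsim\|f_k\|_{L^1}$. Taking expectations in~\eqref{eq:lattice}, we obtain $\|\Nc_\lambda\|_{L^p\to L^p}\gtrsim\lambda^{n/2}$. Next let $\mathcal F$ consist of the smooth functions in the unit ball of $C^{n/2}(\T^n)$. Then Lemma~\ref{lem:kolm} and~\eqref{eq:lattice} give $\|\Nc^{n/2}\|_{L^p\to L^p}\gtrsim(\log\lambda)^{1/2}$ for every $\lambda$.

\step4 \textit{The logarithm for $p=2d$.} Write $\lambda=4^L$. We superpose $L$ scales of wave packets that are small near the origin, while their projections to sectors are not. Let $F=F^+-F^-$ be a function on $\R^n$ and $G$ a function on $\R$, such that $\hat F^+,\hat F^-,\hat G\ge0$ are smooth, have integral one, and are supported in $B(0,\frac1{16})$, $B(\frac12e_1,\frac1{16})$ and $[-1,1]$, respectively. Note that $F(0)=0$. For $a\in\lambda^{-1}\Z^n\cap[0,1]^n$ and $\ell\in\{2,4,\dots,2^L\}$ put $\pi_ax:=x_d+a\cdot x'$ and
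\[
v_{a,\ell}(x):=F(x'/\ell)\,G(\pi_ax)\,\e(\lambda\pi_ax/\ell),\qquad v:=\sum_{a,\ell}\eps_{a,\ell}\,v_{a,\ell}.
\]
Let $\psi_a:=\varphi(\lambda(y-a))$, where $\varphi\in C_c^\infty(B(0,1/4))$ equals one on $B(0,1/8)$. We have
\[
\hat v_{a,\ell}(\xi)=\ell^n\,\hat F\bigl(\ell(\xi'-a\xi_d)\bigr)\,\hat G(\xi_d-\lambda/\ell),
\]
and on its support $\lambda(y-a)=(1+O(2^{-L}))\,\ell(\xi'-a\xi_d)$. So $T_{\psi_a}$ acts on $v_{a,\ell}$ by replacing $F$ with $F^+$, and $|T_{\psi_a}v_{a,\ell}|\ge1/2$ on a fixed ball $B(0,c)$. The $\psi_a$ have disjoint supports, whence $\Nc_\lambda v\gtrsim\sum_a|T_{\psi_a}v|$. By Khintchine's inequality, $\E\,\Nc_\lambda v\gtrsim\lambda^nL^{1/2}$ on $B(0,c)$. Thus
\begin{equation}\label{eq:loglow}
\E\|\Nc_\lambda v\|_p^p\gtrsim(\lambda^nL^{1/2})^p.
\end{equation}

To estimate $v$, observe that $|F(t)|\lesssim\min\{|t|,|t|^{-1}\}$, so that $\sum_\ell|F(x'/\ell)|^2\lesssim(1+|x'|/\lambda)^{-2}$. Furthermore,
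\[
\sum_a|G(\pi_ax)|^2\lesssim\lambda^n\,\frac{1+|x'|/\lambda}{1+|x|}.
\]
This is clear if $|x|\le1$ or $|x_d|\ge2\sqrt n|x'|$. Otherwise $|x|\sim|x'|$, and we first sum over the coordinate $a_i$ for which $|x_i|$, $i\le n$, is largest; that sum is $O(1+\lambda/|x'|)$. Since $p/2=d$, Khintchine's inequality gives
\[
\E\|v\|_p^p\lesssim\lambda^{np/2}\int_{\R^d}(1+|x|)^{-d}(1+|x'|/\lambda)^{-d}\dd x\lesssim\lambda^{np/2}L.
\]
Comparing with~\eqref{eq:loglow}, we conclude that $\|\Nc_\lambda\|_{L^p\to L^p}\gtrsim\lambda^{n/2}L^{1/2-1/p}$.
\end{proof}

\subsection{Concentrating sequences}
It remains to realize the choice of the multiplier, and the dual weight, as functions of the value of the sequence. We do this by encoding the position in the argument of a complex-valued step function.

\begin{lemma}\label{lem:encode}
Let $\psi_1,\dots,\psi_J$ be smooth, let $0\ne v\in L^p(\R^d)$, and suppose that $g:=\max_i|T_{\psi_i}v|$ satisfies $A:=\|g\|_p/\|v\|_p>0$. Then there are a compactly supported step function $U$ with $\|U\|_p=1$ and continuous, positively $(p-1)$-homogeneous functions $h_i\colon\C\to\C$ such that
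\[
\sum_i|h_i(z)|\le|z|^{p-1},\qquad\sum_i\int h_i(U)\,\overline{T_{\psi_i}U}\dd x\ge4^{-p}A.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(U):=\int|U|^{p-1}\max_i|T_{\psi_i}U|\dd x$ and $U^\pm:=|v|+g/A\pm v$. Then $|U^\pm|\ge g/A$ and $\|U^\pm\|_p\le3\|v\|_p$. Because $U^+-U^-=2v$, we have
\[
\mathcal E(U^+)+\mathcal E(U^-)\ge2\int(g/A)^{p-1}g\dd x=2A\|v\|_p^p.
\]
After normalizing one of the two functions, we obtain $U_0$ with $\|U_0\|_p=1$ and $\mathcal E(U_0)\ge3^{-p}A$.

Approximate $U_0$ in $L^p$, as $\delta\to0$, by finite sums $U_\delta=\sum_lz_l1_{Q_l}$ of norm one, where the $Q_l$ are dyadic cubes of side $\delta$ and the $z_l\ne0$ have pairwise distinct arguments. The dyadic averages of $T_{\psi_i}U_\delta$ at scale $\delta$ converge to $T_{\psi_i}U_0$ in $L^p$. Hence
\[
\sum_l|z_l|^{p-1}\max_i\Bigl|\int_{Q_l}T_{\psi_i}U_\delta\dd x\Bigr|\to\mathcal E(U_0).
\]
Fix $\delta$ so small that this sum exceeds $4^{-p}A$, and let $U:=U_\delta$. For each $l$ choose a maximizing index $i(l)$, and let $c_l$ be the unimodular phase of the corresponding integral. Take continuous functions $0\le\chi_l\le1$ on the unit circle with disjoint supports and $\chi_l(z_l/|z_l|)=1$. Then
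\[
h_i(z):=|z|^{p-1}\sum_{l:\,i(l)=i}c_l\,\chi_l(z/|z|)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\step1 Given the data of Lemma~\ref{lem:encode}, define
\[
K(z,\xi):=\sum_ih_i(z_1)\,\overline{\psi_i(\xi)}\,e_1,\qquad z\in\C^N.
\]
This is a compound symbol, and it is a product symbol if $J=1$. Moreover, $\|K\|_{p,s}\le\max_i\|\psi_i\|_{C^s}$ and $\|K\|_{p,(\lambda)}\le\max_i\|\psi_i\|_{(\lambda)}$. For $x_0\in\Omega$ and large $j$ put $u_j(x):=j^{d/p}U(j(x-x_0))e_1$. Then $u_j\rightharpoonup0$. By Theorem~\ref{thm:main}(A) and scaling, any MCF generated by a subsequence satisfies
\[
\ddpr{K,\omega}=\sum_i\int h_i(U)\,\overline{T_{\psi_i}U}\dd x\ge4^{-p}A.
\]
The suprema defining $\Nc_\lambda$ and $\Nc^s$ are increasing limits of maxima over finite families. So Proposition~\ref{prop:lower} yields (i) and its analogue in (iii).

\step2 In the same way, Proposition~\ref{prop:lower} provides pairs $(U_k,K_k)$, $k\ge1$, for which $\|K_k\|_{p,\beta_p}\le1$ and the value above is at least $4^k$. For (iii) we take product symbols with $\|K_k\|_{p,\alpha_p}\le1$ instead. Choose disjoint balls $B(x_k,2r_k)$ inside a compact subset of $\Omega$, and $t_k>0$ such that $U_k$ is supported in $B(0,t_kr_k)$. Define
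\[
u_j(x):=\sum_{k\ge1}2^{-k/p}(jt_k)^{d/p}\,U_k\bigl(jt_k(x-x_k)\bigr)\,e_1.
\]
Then $\|u_j\|_p=1$ and $u_j\rightharpoonup0$. Let $0\le\phi_k\le1$ be smooth, supported in $B(x_k,2r_k)$ and equal to one on $B(x_k,r_k)$. We evaluate the limit in Theorem~\ref{thm:main}(A) for the symbol $\phi_kK_k$. By scaling, the $k$th summand of $u_j$ contributes at least $2^{-k}4^k$.

The other summands are bounded in $L^1$ and supported at distance at least $r_k$ from $B(x_k,r_k)$, where the kernels of the finitely many multipliers in $K_k$ are bounded. Since $\|\phi_k|u_j|^{p-1}\|_1\to0$, they contribute nothing in the limit. Hence $\ddpr{\phi_kK_k,\omega}\ge2^k$ for all $k$ and for every generating subsequence. This finishes the proof.
\end{proof}

\begin{remark}\label{rem:Hdist}
In the product case of the last step, $N=1$ and $K_k=h_k(z)\overline{\psi_k(\xi)}$ with $\|\psi_k\|_{C^{\alpha_p}}\le1$. The functions $v_j:=\sum_k\phi_kh_k(u_j)$ satisfy $|v_j|\le|u_j|^{p-1}$ and converge weakly to zero in $L^{p'}$. The H-distribution of $(u_j)$ and $(v_j)$ takes a value of at least $2^k$ on $\phi_k\otimes\bar\psi_k$. Thus, for $p\ne2$, it is not of order $0$ in $x$ and $\alpha_p$ in $\xi$.
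\end{remark}

\begin{thebibliography}{99}
\bibitem{ADHPR} N. Accomazzo, F. Di Plinio, P. Hagelstein, I. Parissis and L. Roncal, \emph{Directional square functions}, arXiv:2004.06509.
\bibitem{AB} J.-J. Alibert and G. Bouchitt\'e, \emph{Non-uniform integrability and generalized Young measures}, J. Convex Anal. \textbf{4} (1997), 129--147.
\bibitem{AEM} N. Antoni\'c, M. Erceg and M. Mi\v{s}ur, \emph{Distributions of anisotropic order and applications to H-distributions}, Anal. Appl. \textbf{19} (2021), 801--843.
\bibitem{AM} N. Antoni\'c and D. Mitrovi\'c, \emph{H-distributions: an extension of H-measures to an $L^p$--$L^q$ setting}, Abstr. Appl. Anal. (2011), Art.\ ID 901084.
\bibitem{AMP} N. Antoni\'c, D. Mitrovi\'c and T. Peri\'c, \emph{Orthogonality of H-distributions and applications}, arXiv:2510.27550.
\bibitem{Bui} H.-Q. Bui, \emph{Weighted Besov and Triebel spaces: interpolation by the real method}, Hiroshima Math. J. \textbf{12} (1982), 581--605.
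\bibitem{BK} A. Bulj and V. Kova\v{c}, \emph{Asymptotic behavior of $L^p$ estimates for a class of multipliers with homogeneous unimodular symbols}, arXiv:2203.04035.
\bibitem{CT} A. P. Calder\'on and A. Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals with variable kernels}, Applicable Anal. \textbf{7} (1978), 221--238.
\bibitem{Chr} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.
\bibitem{CDR} M. Christ, J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal operators related to the Radon transform and the Calder\'on--Zygmund method of rotations}, Duke Math. J. \textbf{53} (1986), 189--209.
\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.
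\bibitem{Cor} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier \textbf{32} (1982), 215--226.
\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. \textbf{81} (1965), 364--379.
\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987), 667--689.
\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.
\bibitem{GW} S. Gan and S. Wu, \emph{Square function estimates for conical regions}, arXiv:2203.12155.
\bibitem{Ger} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.
\bibitem{Rin} F. Rindler, \emph{Directional oscillations, concentrations, and compensated compactness via microlocal compactness forms}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 1--63; arXiv:1212.1430.
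\bibitem{See} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.
\bibitem{Ste} A. Stefanov, \emph{Pseudodifferential operators with rough symbols}, J. Fourier Anal. Appl. \textbf{16} (2010), 97--128; arXiv:math/0701856.
\bibitem{Sto} D. Stolyarov, \emph{On Fourier multipliers with rapidly oscillating symbols}, arXiv:2203.04881.
\bibitem{Tar} L. Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.
\end{thebibliography}

\end{document}
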